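\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\Hn}[2]{{\| #2 \|}_{H^{#1}}}
\newcommand{\HN}[2]{{\| #2 \|}_{H^{#1}_N}}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Global well-posedness for KdV below $L^2$ by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Korteweg-de Vries equation on the line is
globally well-posed in $H^s(\R)$ for $s>-\frac{3}{10}$, and indeed for
$s>-\frac34$. The a priori bound comes from testing the solution against a
solution of a linear transport equation.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns real-valued solutions of the Korteweg-de Vries (KdV) problem
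\begin{equation}\label{ivp}
\begin{cases}
\partial_t u+\partial_x^3u+\half\partial_x(u^2)=0, & x\in\R,\\
u(0)=\phi\in H^s(\R).
\end{cases}
\end{equation}
Bourgain \cite{B} solved it globally for $s\geq0$, and Kenig, Ponce and Vega
\cite{KPV} solved it locally for $s>-\frac34$. To continue the local solutions
when $s<0$, one needs a substitute for $L^2$ conservation. Colliander, Keel,
Staffilani, Takaoka and Tao found one in their almost conservation laws, which
gave global well-posedness for $s>-\frac3{10}$ in \cite{CKSTT1} and for
$s>-\frac34$ in \cite{CKSTT2}. Killip and Vi\c{s}an \cite{KV} later reached
$s=-1$ using commuting flows. We give a new proof of the following known result,
which contains that of \cite{CKSTT1}.

\begin{theorem}
The problem \eqref{ivp} is globally well-posed in $H^s(\R)$ for $s>-\frac34$:
the local solutions of \cite{KPV} extend uniquely to all times, and the map
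$\phi\mapsto u$ is locally Lipschitz from $H^s$ to $C([-T,T];H^s)$ for each
$T>0$. If $-\frac34<s<0$, then for all $t$,
\begin{equation}\label{bound}
\Hn{s}{u(t)}\leq 3\bigl(1+\Hn{-1}{\phi}^2\bigr)^{|s|}\,\Hn{s}{\phi}.
\end{equation}
\end{theorem}

The simplest earlier proof known to us combines \cite{KPV} with the work of
Killip, Vi\c{s}an and Zhang \cite{KVZ}, who proved \eqref{bound} up to the value
of the constant. They expand a perturbation determinant as a series of traces,
control the series by Hilbert-Schmidt norms, prove its conservation by matching
terms of consecutive orders, and close with a continuity argument. Related bounds
come from determinants or scattering data \cite{Ryb}, \cite{KT}, from the Green's
function \cite{KV}, and from inverting a Miura map \cite{BK}, \cite{KKL}.

Here we differentiate one explicit integral and estimate it at the two ends of
the time interval. There is no operator theory, infinite series, inversion of a
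nonlinear map or continuity argument, and no multilinear estimate beyond the
local theory. That theory, which is also the starting point of \cite{CKSTT1}, is
the only result we quote.

\medskip
\noindent\textbf{The norms $H^s_N$}

For $N\geq1$, and with the unitary Fourier transform, set
\[
\HN{s}{h}^2=\int (N^2+\xi^2)^s\,|\widehat h(\xi)|^2\,d\xi .
\]
The case $N=1$ is the usual $H^s$ norm. The spaces $H^1_N$ and $H^{-1}_N$ are
dual to each other, and
\begin{equation}\label{sobolev}
\|h\|_{L^\infty}^2\leq\int|hh_x|\,dx
\leq\frac1{2N}\int (h_x^2+N^2h^2)\,dx=\frac{1}{2N}\HN{1}{h}^2 .
\end{equation}
Write $H^\infty=\bigcap_k H^k$. We call a function on $\R\times[0,T]$
\emph{smooth} if it belongs to $C^1([0,T];H^k)$ for every $k$.

\medskip
\noindent\textbf{A conservation law containing a test function}

Let $u$ be a smooth solution of \eqref{ivp} and put $v=u/3$, so that
$v_t+v_{xxx}+3vv_x=0$. Let $f$ be \emph{any} real smooth solution of the linear
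transport equation
\begin{equation}\label{transport}
Df=v_x(1+f),\qquad D=\partial_t+(v+N^2)\partial_x,
\end{equation}
with $\inf(1+f)>0$. We claim that
\begin{equation}\label{energy}
E(t)=\int\Bigl(\frac{f_x^2+N^2f^2}{1+f}-2vf\Bigr)dx
\quad\text{is independent of }t.
\end{equation}
Differentiating \eqref{transport} in $x$, and using \eqref{transport} and the
equation for $v$, we find
\[
D(f_x)=v_{xx}(1+f),\qquad (D+v_x)\frac1{1+f}=0,\qquad
Dv=-v_{xxx}-2vv_x+N^2v_x .
\]
The product rule then gives
\begin{align*}
(D+v_x)\,\frac{f_x^2+N^2f^2}{1+f}&=2f_xv_{xx}+2N^2fv_x,\\
(D+v_x)(vf)&=-fv_{xxx}+N^2fv_x+vv_x .
\end{align*}
For any density $\rho$ we have
$(D+v_x)\rho=\partial_t\rho+\partial_x\{(v+N^2)\rho\}$. Therefore
\[
\frac{dE}{dt}=\int(2f_xv_{xx}+2fv_{xxx}-2vv_x)\,dx
=\int\partial_x(2fv_{xx}-v^2)\,dx=0,
\]
which proves \eqref{energy}.

\begin{remark}
Equation \eqref{transport} is not new. It is the evolution equation of the
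diagonal Green's function of $-\partial_x^2-\frac u6+\frac{N^2}4$, with $1+f$ in
place of that function; see \cite[Proposition 3.1]{KV}. The Euler-Lagrange
equation of $E$ in $f$ is the classical quadratic identity \cite{GD} for $N$
times that function. The computation above was suggested by the description of
KdV as an action of diffeomorphisms on Schr\"odinger operators \cite{OK},
\cite{Seg}, under which $1+f$ moves as a vector field. None of these facts is
used in the proof. What appears to be new is the use of $E$ away from its
critical point. Since \eqref{energy} holds for every admissible $f$, we may
prescribe $f$ at the final time and never construct the Green's function.
\end{remark}

To state the local theory, let $X^\delta_{s,b}$ denote the restrictions to
$|t|\leq\delta$ of the functions with
$(1+|\xi|)^s(1+|\tau-\xi^3|)^b\,\widehat u(\xi,\tau)\in L^2(\R^2)$. For $b>\half$
this space embeds in $C([-\delta,\delta];H^s)$.

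\begin{proposition}[Local well-posedness \cite{KPV}]\label{local}
Let $-\frac34<s<0$. There is $b>\half$ such that for each $R>0$ there is
$\delta=\delta(s,R)>0$ with the following property. If $\Hn{s}{\phi}\leq R$, then
\eqref{ivp} has a unique solution $u\in X^\delta_{s,b}$, and the map
$\phi\mapsto u$ is locally Lipschitz. If in addition $\phi\in H^\sigma$ with
$\sigma>s$, these conclusions hold with $\sigma$ in place of $s$ on the same time
interval.
\end{proposition}

In particular, data in $H^\infty$ give smooth solutions. The next estimate is
deduced from \eqref{energy} in Section 2.

\begin{proposition}[A priori estimate]\label{apriori}
Let $u$ be a smooth solution of \eqref{ivp} on $[0,T]$, and let
$M=1+\Hn{-1}{\phi}^2$. Then
\begin{equation}\label{key}
\HN{-1}{u(T)}\leq3\HN{-1}{\phi}\qquad\text{for every }N\geq M.
\end{equation}
\end{proposition}

We now prove the Theorem. Suppose first that $-\frac34<s<0$. Following
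\cite[\S2]{KVZ}, we pass from $H^{-1}$ to $H^s$ by integrating in $N$. A change of
variables shows that
\[
\int_0^\infty\frac{\lambda^{1+2s}\,d\lambda}{M^2+\lambda^2+\xi^2}
=c_s(M^2+\xi^2)^s,\qquad 0<c_s<\infty .
\]
Square \eqref{key}, take $N^2=M^2+\lambda^2$, and integrate against
$\lambda^{1+2s}\,d\lambda$. This gives
\[
M^{s}\Hn{s}{u(T)}\leq\|u(T)\|_{H^s_M}\leq3\|\phi\|_{H^s_M}\leq3\Hn{s}{\phi},
\]
where the outer inequalities come from $1+\xi^2\leq M^2+\xi^2\leq M^2(1+\xi^2)$.
Thus \eqref{bound} holds for smooth solutions at all positive times for which they
exist.

Fix $r>0$, and set $R=3(1+r^2)^{|s|}r$ and $\delta=\delta(s,R)$. If
$\phi\in H^\infty$ and $\Hn{s}{\phi}\leq r$, then \eqref{bound}, always applied
from time $0$, keeps the solution in the closed ball of radius $R$ in $H^s$.
Proposition \ref{local} can therefore be applied at each of the times
$0,\delta,2\delta,\dots$, and the smooth solution exists for all $t\geq0$.

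For a general $\phi$ with $\Hn{s}{\phi}\leq r$, choose $\phi_n\in H^\infty$ with
$\Hn{s}{\phi_n}\leq r$ and $\phi_n\to\phi$ in $H^s$, and let $u_n$ be the
corresponding solutions. Suppose that $u$ has been constructed on $[0,j\delta]$
and that $u_n(j\delta)\to u(j\delta)$ in $H^s$, as is the case for $j=0$. Then
$\Hn{s}{u(j\delta)}\leq R$, so Proposition \ref{local} extends $u$ to
$[j\delta,(j+1)\delta]$, and $u_n\to u$ in $C([j\delta,(j+1)\delta];H^s)$. By
induction $u$ exists for all $t\geq0$, and it inherits \eqref{bound} from the
$u_n$. Any bounded time interval is covered by finitely many of these steps, so
uniqueness and locally Lipschitz dependence follow from Proposition \ref{local}.
The symmetry $u(x,t)\mapsto u(-x,-t)$ takes care of negative times. Finally, for
$s\geq0$ we run the iteration in $H^{-1/2}$ and apply the last assertion of
Proposition \ref{local} at each step. This proves the Theorem.

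\section{Proof of the a priori estimate}

It remains to prove Proposition \ref{apriori}. With $v=u/3$ as before, write
\[
A=\HN{-1}{v(0)},\qquad B=\HN{-1}{v(T)} .
\]
We must show that $B\leq3A$. We may assume that $B>0$, and also that $A>0$, since
$u=0$ when $\phi=0$. The hypothesis on $N$ gives
$A^2\leq\frac19\Hn{-1}{\phi}^2\leq\frac N2$, so \eqref{sobolev} implies
\begin{equation}\label{sup}
\|h\|_{L^\infty}\leq\frac{\HN{1}{h}}{2A}\qquad\text{for all }h\in H^1 .
\end{equation}

\medskip
\noindent\textbf{Upper bound at time $T$}

Choose the final value of the test function to be
\[
f(T)=\frac AB\,(N^2-\partial_x^2)^{-1}v(T)\in H^\infty .
\]
By Plancherel's theorem, $\HN{1}{f(T)}=A$ and $\int v(T)f(T)\,dx=AB$. By
\eqref{sup}, $1+f(T)\geq\half$. Hence
\begin{equation}\label{upper}
E(T)\leq2A^2-2AB .
\end{equation}

\medskip
\noindent\textbf{Transport to time $0$}

We solve \eqref{transport} backwards along characteristics. If $y=y(x,t)$ solves
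$\partial_ty=v(y,t)+N^2$ with $y(x,T)=x$, the solution is given by
\[
1+f(y(x,t),t)=\bigl(1+f(x,T)\bigr)
\exp\Bigl(-\int_t^Tv_x(y(x,\tau),\tau)\,d\tau\Bigr).
\]
Since $v_x$ is bounded, $\inf(1+f)>0$. The exponential factor equals
$\partial_xy$, so $y(\cdot,t)$ is a diffeomorphism of $\R$. Its derivatives and
those of its inverse are bounded on $\R\times[0,T]$, because all $x$-derivatives
of $v$ are. Composition with these maps is therefore bounded on each $H^k$. The
formula now shows that $f(t)$ is bounded in each $H^k$, and \eqref{transport} then
shows that $f$ is smooth. Thus \eqref{energy} applies, and $E(T)=E(0)$. The bounds
in this paragraph serve only to justify \eqref{energy}, and their size plays no
role.

\medskip
\noindent\textbf{Lower bound at time $0$}

Let $a=\HN{1}{f(0)}$, which may be arbitrarily large. By \eqref{sup} we have
$0<1+f(0)\leq1+\frac a{2A}$, and by duality $\int v(0)f(0)\,dx\leq Aa$. Hence
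\begin{equation}\label{lower}
E(0)\geq\frac{a^2}{1+\frac a{2A}}-2Aa=-\frac{4A^2a}{2A+a}\geq-4A^2 .
\end{equation}
Combining \eqref{upper} and \eqref{lower} gives $-4A^2\leq2A^2-2AB$, that is,
$B\leq3A$. \qed

\begin{thebibliography}{99}

\bibitem{B}
J.~Bourgain.
\newblock Fourier transform restriction phenomena for certain lattice subsets and
applications to nonlinear evolution equations II.
\newblock {\em Geom. Funct. Anal.}, 3:209--262, 1993.

\bibitem{BK}
T.~Buckmaster and H.~Koch.
\newblock The Korteweg-de Vries equation at $H^{-1}$ regularity.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 32:1071--1098, 2015.

\bibitem{CKSTT1}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao.
\newblock Global well-posedness for KdV in Sobolev spaces of negative index.
\newblock {\em Electron. J. Differential Equations}, No.~26, 2001.

\bibitem{CKSTT2}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao.
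\newblock Sharp global well-posedness for KdV and modified KdV on $\R$ and
$\mathbb T$.
\newblock {\em J. Amer. Math. Soc.}, 16:705--749, 2003.

\bibitem{GD}
I.~M. Gelfand and L.~A. Dikii.
\newblock Asymptotic behaviour of the resolvent of Sturm-Liouville equations and
the algebra of the Korteweg-de Vries equations.
\newblock {\em Russian Math. Surveys}, 30(5):77--113, 1975.

\bibitem{KPV}
C.~Kenig, G.~Ponce, and L.~Vega.
\newblock A bilinear estimate with applications to the KdV equation.
\newblock {\em J. Amer. Math. Soc.}, 9:573--603, 1996.

\bibitem{KV}
R.~Killip and M.~Vi\c{s}an.
\newblock KdV is well-posed in $H^{-1}$.
\newblock {\em Ann. of Math.}, 190:249--305, 2019.

\bibitem{KVZ}
R.~Killip, M.~Vi\c{s}an, and X.~Zhang.
\newblock Low regularity conservation laws for integrable PDE.
\newblock {\em Geom. Funct. Anal.}, 28:1062--1090, 2018.

\bibitem{KKL}
F.~Klaus, H.~Koch, and B.~Liu.
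\newblock Well-posedness for the KdV hierarchy.
\newblock arXiv:2309.12773, 2023.

\bibitem{KT}
H.~Koch and D.~Tataru.
\newblock Conserved energies for the cubic nonlinear Schr\"odinger equation in one
dimension.
\newblock {\em Duke Math. J.}, 167:3207--3313, 2018.

\bibitem{OK}
V.~Yu. Ovsienko and B.~A. Khesin.
\newblock Korteweg-de Vries superequation as an Euler equation.
\newblock {\em Funct. Anal. Appl.}, 21:329--331, 1987.

\bibitem{Ryb}
A.~Rybkin.
\newblock Regularized perturbation determinants and KdV conservation laws for
irregular initial profiles.
\newblock {\em Oper. Theory Adv. Appl.}, 203:427--444, 2010.

\bibitem{Seg}
G.~Segal.
\newblock The geometry of the KdV equation.
\newblock {\em Internat. J. Modern Phys. A}, 6:2859--2869, 1991.

\end{thebibliography}

\end{document}
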